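# Defining relations for truncated twisted Yangians in type AI and Pfaffian equations for symmetric quotients of the affine grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the kernel of the twisted GKLO homomorphism in type AI. In the unshifted case it is generated by explicit quantum Pfaffians built from Sklyanin minors. For an arbitrary dominant shift it is generated by lifts of the corresponding classical Pfaffians. We show that these are Poisson generators for the reduced ideals of symmetric quotients of affine grassmannian slices. As a consequence, the reducedness conjecture of Bartlett, Przeździecki and Tappeiner holds for $\mathrm{SL}_n$ exactly when $n\le 3$.

## 1. Introduction

Kamnitzer, Webster, Weekes and Yacobi [KWWY] defined truncated shifted Yangians as images of the Gerasimov–Kharchev–Lebedev–Oblezin (GKLO) representations. In type A, by [KWWY, KMWY], the truncation is imposed by asking that certain Cartan series be polynomials.

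Twisted GKLO representations were constructed by Bartlett, Przeździecki and Tappeiner [BPT] and, independently, by Lu, Wang and Weekes [LWW1, LWW2]. Finding a presentation of their images is stated as an open problem in [LWW1], and [BPT] derive one from a reducedness conjecture. We show that this conjecture omits a family of Pfaffian relations, and we prove the corrected statements unconditionally.

### Setup

Let $G=\mathrm{SL}_n$ and $\tau(g)=g(-z)^t$. For a dominant coweight $\mu$, the quotient $K_0\backslash\mathrm{Gr}_\mu$ of [BPT] is identified there with the fixed locus $\mathcal W^\tau_{2\mu}$ in the slice $\mathcal W_{2\mu}$. Let $\mathcal S^\lambda_{2\mu}$ be its intersection with $G[z]z^\lambda G[z]$, and give $\mathcal S^{\le\lambda}_{2\mu}=\bigcup_{\nu\le\lambda}\mathcal S^\nu_{2\mu}$ the reduced structure.

Only *admissible* $\lambda$ occur, meaning that each odd entry has even multiplicity. Let $\hat\lambda$ be obtained by replacing each odd pair $(m,m)$ with $(m+1,m-1)$. Write $r_i(\lambda)$ for minus the sum of the $i$ smallest entries of $\lambda$.

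Let $\Delta_{IJ}$ denote the minors of $g$. For $|I|=i+k$ and $|J|=i-k$, put
$$Q_{IJ}=\operatorname{Pf}\begin{pmatrix}(g-g^t)_{II}&g_{IJ}\\-(g_{IJ})^t&0\end{pmatrix}.$$
For $1\le i\le n-1$ and $0\le k\le\min(i,n-i)$, let $Q_{i,k}$ be the case where $I$ and $J$ consist of the last $i+k$ and the last $i-k$ indices. A superscript $(r)$ denotes the coefficient of $z^{-r}$.

### Poisson geometry

In [BPT, Theorem 1.1(3)] the ideal of $\mathcal S^{\le\lambda}_{2\mu}$ is described up to radical, and only for $\mu=0$. Our first result removes both restrictions.

**Theorem 1.1.** *Let $\mu$ be dominant and let $\lambda\ge2\mu$ be dominant and admissible. Put $r_i=r_i(\lambda)$ and $\hat r_i=r_i(\hat\lambda)$, and let $\mathcal I$ be the ideal of $\mathcal S^{\le\lambda}_{2\mu}$ in $\mathcal O(\mathcal W^\tau_{2\mu})$.*

1. *$\mathcal I$ is generated by the $\Delta_{IJ}^{(r)}$ with $|I|=|J|=i$ and $r>r_i$, together with the $Q_{IJ}^{(r)}$ with $|I|=i+k$, $|J|=i-k$ and $r>\hat r_i-k$.*
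2. *$\mathcal I$ is Poisson generated by the $Q_{i,k}^{(r)}$ with $r>\min(r_i,\hat r_i-k)$.*
3. *Conjecture 3.14 of [BPT] holds for $n\le3$ and fails for every $n\ge4$.*

### GKLO representations and defining relations

For dominant $\mu\le\lambda$, let ${}^{\mathsf{tw}}\mathbf Y_\mu$ be the $\mathbb C[\hbar]$-form of the shifted twisted Yangian. Let $\Phi^\lambda_\mu$ be the twisted GKLO homomorphism, with image ${}^{\mathsf{tw}}\mathbf Y^\lambda_\mu$. It depends on even polynomials $R_i(u)$, recalled in §5.1, which may be arbitrary in what follows. Put $\lambda^*=-w_0\lambda$.

The ideal *generated* by a subset means the smallest two-sided ideal containing it and stable under all the operators $\hbar^{-1}[x,-]$. At $\hbar=1$ this is the usual notion.

**Theorem 1.2.** *Let $\mu\le\lambda$ be dominant and put $r_i=2(\lambda_1+\dots+\lambda_i)$.*

1. *There is an isomorphism of Poisson algebras ${}^{\mathsf{tw}}\mathbf Y^\lambda_\mu/\hbar\,{}^{\mathsf{tw}}\mathbf Y^\lambda_\mu\cong\mathcal O(\mathcal S^{\le2\lambda^*}_{2\mu^*})$.*
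2. *Each $Q^{(r)}_{i,k}$ with $r>r_i-k$ has a homogeneous lift in $\ker\Phi^\lambda_\mu$, and any choice of such lifts generates this kernel.*
3. *If $n\le3$, the kernel is generated by the principal parts of the series (5.3).*

The source [BPT, Theorem 1.2(2)] gives part (1) for $\mu=0$ and up to nilpotents.

For $\mu=0$, which is the setting of the conditional presentation in [BPT, Theorem 1.3], we find all the relations in closed form. Let $s^{a_1\dots a_i}_{b_1\dots b_i}(u)$ denote the Sklyanin minors, and set
$$\mathsf Q_{i,k}(u)=\sum_\sigma\operatorname{sgn}(\sigma)\,s^{1\dots i-k,\ \sigma(i-k+1)\dots\sigma(i)}_{1\dots i-k,\ \sigma(i+1)\dots\sigma(i+k)}\big(u+\tfrac{i-1}2\hbar\big),$$
where $\sigma$ runs over the permutations of $\{i-k+1,\dots,i+k\}$. Let $c_i(u)=u^{r_i}+\cdots$ be the scalar series determined by
$$c_0=c_n=1,\qquad c_i(u-\tfrac\hbar2)\,c_i(u+\tfrac\hbar2)=R_i(u)\,c_{i-1}(u)\,c_{i+1}(u).\tag{1.1}$$

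**Theorem 1.3.** *Let $\lambda$ be dominant.*

1. *The kernel of $\Phi^\lambda_0$ is generated by the principal parts of the series*
$$\mathsf E_{i,k}(u)=\frac{c_i(u)\,\mathsf Q_{i,k}(u)}{(2u-\hbar)(2u-2\hbar)\cdots(2u-k\hbar)},\qquad1\le i\le n-1,\quad0\le k\le\min(i,n-i).$$
2. *At $\hbar=1$, the truncation is defined by the condition that $c_i(u)\,s^I_J(u+\frac{i-1}2)$ is a polynomial whenever $|I|=|J|=i$.*
3. *For every $n\ge4$, the presentation proposed in [BPT, Theorem 8.5] is incomplete for $\lambda=(1,0,\dots,0,-1)$.*

When $\mu\ne0$ and $n\ge4$, we determine the relations with $k\ge2$ only modulo $\hbar$. We do not have a closed formula for their lifts.

**Remark 1.4.** Presentations for truncations corresponding to finite $W$-algebras are given in [LPTTW, LWW1]. In [LWW2] it is shown that the associated graded GKLO map cuts out a component of the fixed locus, and conjectured that the truncation quantises that component. Theorem 1.2(1) confirms this in the present range.

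We compare slices with nilpotent orbits as in [MV] and [LWW2, Theorem D]. The equations of orbit closures that we need are derived in §3 from the Kraft–Procesi construction [KP]. Their type A counterpart is due to Weyman [We], and special orbits in other types are treated in [JS]. The use of normality in §5 follows a line of argument familiar from [BFN, Lo].

## 2. Notation

### 2.1. Basic setup

Put $\mathfrak g=\mathfrak{sl}_n$, and let $\mathfrak b^-$ be its lower triangular Borel subalgebra. Coweights are integer vectors with sum zero. We write $\omega_i^\vee(\lambda)=\lambda_1+\dots+\lambda_i$ and $\alpha_i^\vee(\lambda)=\lambda_i-\lambda_{i+1}$, and we use $r_i(a)$ for any sequence $a$ of integers. The *principal part* of a series is the part involving negative powers of the variable.

Let $\Lambda$ be a commutative $\mathbb C$-algebra. An element of $\Lambda((z^{-1}))$ has *order $\ge s$* if it lies in $z^s\Lambda[z]$. An element of $\Lambda((z))$ has order $\ge s$ if it lies in $z^s\Lambda[[z]]$. The two notions agree on Laurent polynomials.

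### 2.2. Affine grassmannians

For dominant $\mu$, let $\mathfrak T$ be the space of matrices $v$ over $\Lambda((z^{-1}))$ with $\deg v_{ij}<\min(2\mu_i,2\mu_j)$. Gaussian elimination, starting from the last row, shows that
$$\mathcal W_{2\mu}=\mathcal U_0^+\mathcal T_0z^{2\mu}\mathcal U_0^-=\{g\in z^{2\mu}+\mathfrak T\mid\det g=1\}.\tag{2.1}$$
Loop rotation contracts this scheme to $z^{2\mu}$.

The map $g\mapsto gG[z]$ embeds $\mathcal W_{2\mu}$ as a Poisson subscheme of $G((z^{-1}))/G[z]$, whose Poisson structure comes from the standard Manin triple. Covectors at $gG[z]$ are elements $\chi\in g\,\mathfrak g[z]\,g^{-1}$. Up to a fixed sign, the Poisson tensor sends $\chi$ to the tangent vector $\chi_-g$, where $\chi_-$ is the principal part.

The involution $\tau$ is Poisson on $\mathcal W_{2\mu}$, and $\mathcal W^\tau_{2\mu}$ carries the Dirac bracket. The connected components of the $\mathcal S^\nu_{2\mu}$ are symplectic leaves [BPT, §§3.2–3.3].

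As in [BPT], $A_i$ is the trailing principal minor of size $i$, and $B_i$ is obtained from it by replacing column $n-i+1$ with column $n-i$. On $\mathcal W^\tau_{2\mu}$ we have
$$Q_{i,0}=\pm A_i,\qquad Q_{i,1}=\pm\big(B_i(z)-B_i(-z)\big).$$

## 3. Hermitian matrices and nilpotent orbits

### 3.1. Minors and Pfaffians

For $\epsilon=\pm1$, call an $n\times n$ matrix $M$ *$\epsilon$-Hermitian* if $\tau(M)=\epsilon M$, and *Hermitian* if $\epsilon=1$. A sequence $a\in\mathbb Z^n$ is *$\epsilon$-admissible* if each entry $m$ with $(-1)^m\ne\epsilon$ has even multiplicity. Replacing each such pair $(m,m)$ by $(m+1,m-1)$ gives $\hat a$. Every entry $m$ of $\hat a$ satisfies $(-1)^m=\epsilon$.

Let $\xi,\eta$ be columns of anticommuting variables, and put
$$\phi_M=\xi^tM\eta,\qquad\psi_M=\xi^tM(\eta+z^{-1}\xi),\qquad e=\sum_j\xi_j\partial_{\eta_j},\qquad f=\sum_j\eta_j\partial_{\xi_j}.$$

**Definition 3.1.** The matrix $M$ is *bounded by $a$* if the following hold for all $p$.

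- $(\mathrm M_p)$: $\phi_M^p$ has order $\ge-r_p(a)$.
- $(\mathrm P_p)$: $\psi_M^p$ has order $\ge-r_p(\hat a)$.

The coefficients of $\phi_M^p$ are multiples of the $p\times p$ minors of $M$. Since $\psi_M^p=\exp(e/z)\phi_M^p$, condition $(\mathrm P_p)$ says that $e^k\phi_M^p$ has order $\ge k-r_p(\hat a)$ for all $k$.

Now $e^k\phi_M^p$ is a multiple of $(\xi^tM\xi)^k(\xi^tM\eta)^{p-k}$, so its coefficients are multiples of the $Q_{IJ}$. In particular the $Q_{IJ}$ are linear combinations of minors. The equations in Theorem 1.1(1) say exactly that $g$ is bounded by $\lambda$.

**Lemma 3.2.**

1. *If $h$ has order $\ge0$, each condition in Definition 3.1 passes from $M$ to $\tau(h)Mh$.*
2. *Let $M$ be a Laurent polynomial matrix with $\det M\in\mathbb C^\times z^{\sum a_j}$. Then $(\mathrm M_p)$ for $(M,a)$ is equivalent to $(\mathrm M_{n-p})$ for $(M^{-1},-a)$, and likewise for $(\mathrm P_p)$.*
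3. *If $\epsilon=1$ and all $a_j>0$, then $M$ is bounded by $a$ if and only if $M\oplus1_m$ is bounded by $(a,0^m)$.*
4. *Let $M$ be a nonsingular $\epsilon$-Hermitian matrix over $\mathbb C((z))$ with elementary divisors $z^{a_j}$. Then $M$ is congruent under $\mathrm{GL}_n(\mathbb C[[z]])$ to a sum of blocks*
$$(z^m)\ \text{ with }(-1)^m=\epsilon,\qquad z^m\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \text{ with }(-1)^m=-\epsilon,$$
*and $M$ is bounded by $a$.*

*Proof.* (1) We obtain $\phi_{\tau(h)Mh}$ from $\phi_M$ by the substitution $\xi\mapsto h(-z)\xi$, $\eta\mapsto h(z)\eta$. We obtain $\psi_{\tau(h)Mh}$ from $\psi_M$ by the substitution
$$\xi\mapsto h(-z)\xi,\qquad\eta\mapsto h(z)\eta+z^{-1}\big(h(z)-h(-z)\big)\xi.$$
Both substitutions have order $\ge0$.

(2) For minors this is Jacobi's identity. The coefficients of $\psi^p_M$ are multiples of the Pfaffians of size $2p$ of
$$\widetilde M=\begin{pmatrix}(M-M^t)/z&M\\-M^t&0\end{pmatrix}.$$
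We have $\operatorname{Pf}\widetilde M=\pm\det M$. Moreover $\widetilde M^{-1}$ becomes $\widetilde{M^{-1}}$ after exchanging the two blocks of indices and changing the sign of one block. So Jacobi's identity for Pfaffians applies.

(3) Expand $(\psi_M+\psi_{1_m})^p$ binomially. The terms $\psi_M^j\psi_{1_m}^{p-j}$ that survive have $j\ge p-m$, and they involve different monomials. Since $-r_j(\hat a)$ is nonnegative and nondecreasing in $j$, the claim follows. The same argument applies to $\phi$.

(4) Divide $M$ by the lowest power of $z$ occurring in it. The constant term is then symmetric or alternating. Split off its nondegenerate part, normalise that part by Hensel's lemma, and repeat.

For a block of size two, $\psi$ has order $\ge m-1$, $\psi^2$ has order $\ge2m$, and $\psi^3=0$. Hence the normal form is bounded by $a$, and (1) finishes the proof. ∎

### 3.2. Equations of orbit closures

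Let $V=\mathbb C^N$ carry a nondegenerate symmetric or alternating form with Gram matrix $\Omega$. Write $G(V)$ for its full isometry group and $\mathfrak g(V)$ for the Lie algebra. For $X\in\mathfrak g(V)$, put
$$P(X)=\Omega(z-X),\qquad M(X)=\Omega(z-X)^{-1}.$$
These are $\epsilon$-Hermitian, with $\epsilon=1$ in the symplectic case and $\epsilon=-1$ in the orthogonal case. Nilpotent $G(V)$-orbits $\mathbb O_\pi$ are indexed by $\epsilon$-admissible partitions $\pi$ of $N$, which we pad with zeros to length $N$.

Let $C_{\xi\eta}=\sum(\Omega^{-1})_{ji}\partial_{\xi_i}\partial_{\eta_j}$, and define $C_{\xi\xi}$ and $C_{\eta\eta}$ in the same way. These operators contract two indices with the form.

**Lemma 3.3.** *Let $X\in\mathfrak g(V)\otimes\Lambda$ satisfy $\det(z-X)=z^N$. Put $\Theta_p=\phi_{M(X)}^p/p!$, and let $C$ be one of the three contractions. Let $\delta=1$ in the orthogonal case and $\delta=2$ in the symplectic case.*

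1. *If $\Theta_{p-1}$ has order $\ge-s$, then $C\Theta_p$ has order $\ge-s-1$.*
2. *If $e^k\Theta_{p-1}$ has order $\ge k-s$ for all $k$, then $Ce^k\Theta_p$ has order $\ge k-s-\delta$ for all $k$.*

*Proof.* Write $M=M(X)$. We have $\operatorname{tr}(\Omega^{-1}M)=N/z$ and $M\Omega^{-1}M=-\partial_zM$. Differentiating $\exp\phi_M$ therefore gives
$$C_{\xi\eta}\Theta_p=-(\partial_z+N/z)\Theta_{p-1}.$$
In the orthogonal case $C_{\xi\xi}=C_{\eta\eta}=0$ and $C_{\xi\eta}$ commutes with $e$, so we are done.

In the symplectic case the resolvent identity gives $M^t\Omega^{-1}M=M\Omega^{-1}M^t=(M^t-M)/2z$. Hence
$$C_{\xi\xi}\Theta_p=\pm z^{-1}f\Theta_{p-1},\qquad C_{\eta\eta}\Theta_p=\pm z^{-1}e\Theta_{p-1},$$
which proves (1).

For (2), note that $[C_{\xi\xi},e]\in\mathbb CC_{\xi\eta}$, $[C_{\xi\eta},e]\in\mathbb CC_{\eta\eta}$ and $[C_{\eta\eta},e]=0$. So $Ce^k$ is a linear combination of $e^kC_{\xi\xi}$, of the $e^jC_{\xi\eta}$ with $j\ge k-1$, and of the $e^jC_{\eta\eta}$ with $j\ge k-2$. Also $e^kf\Theta_{p-1}$ is a linear combination of $fe^k\Theta_{p-1}$ and $e^{k-1}\Theta_{p-1}$.

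Thus every term of $Ce^k\Theta_p$ arises from some $e^j\Theta_{p-1}$ with $j\ge k-1$ by applying $\partial_z$, $z^{-1}$ or $z^{-1}f$. ∎

**Proposition 3.4.** *The ideal $\mathcal J_\pi\subset\mathcal O(\mathfrak g(V))$ expressing that $P(X)$ is bounded by $\pi$ is the ideal of $\overline{\mathbb O}_\pi$.*

*Proof.* By Lemma 3.2(4), $\mathcal J_\pi$ vanishes on $\overline{\mathbb O}_\pi$. We prove the reverse inclusion by induction on $N$.

Let $\pi'$ be $\pi$ with its first column removed. Let $U$ be a space of dimension $N'=|\pi'|$ with a form $\Omega'$ of the opposite type. Put $H=\mathcal O(\operatorname{Hom}(V,U))$. For $L\colon V\to U$, set
$$L^*=\Omega^{-1}L^t\Omega',\qquad X=L^*L,\qquad X'=LL^*.$$

Iterating this construction gives the Kraft–Procesi scheme of chains $V\to U\to\cdots\to0$. By [KP, Theorem 5.3], this scheme is reduced, and $\overline{\mathbb O}_\pi$ is its quotient by the isometry groups of all the spaces after $V$. Apply this to both $\pi$ and $\pi'$, take invariants in stages, and use the inductive hypothesis. We obtain
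$$\mathcal O(\overline{\mathbb O}_\pi)=(H/\mathcal J_{\pi'}H)^{G(U)}.\tag{3.1}$$

*Step 1.* By the fundamental theorems of invariant theory, $\mathcal O(\mathfrak g(V))\to H^{G(U)}$ is surjective. Its kernel is generated by the minors of $\Omega X$ of size $N'+1$ if $V$ is symplectic, and by the Pfaffians of size $N'+2$ if $V$ is orthogonal. We check that these lie in $\mathcal J_\pi$.

The padded partition $\pi$ has exactly $N'$ zeros. In the symplectic case, $(\mathrm M_{N'+1})$ therefore kills the constant terms of the minors of size $N'+1$. In the orthogonal case, take $k=N'/2+1$. Then $k-r_k(\hat\pi)\ge2$, so $(\mathrm P_k)$ kills $(\xi^t\Omega X\xi)^k$, which does not involve $z$.

Put $\Gamma=H/\mathcal J_\pi H$. We have shown that $\Gamma^{G(U)}=\mathcal O(\mathfrak g(V))/\mathcal J_\pi$. By (3.1), it remains to show that $(\mathcal J_{\pi'}\Gamma)^{G(U)}=0$.

*Step 2.* Over $\Gamma$ we have $\det(z-X)=z^N$, and hence $\det(z-X')=z^{N'}$. By Lemma 3.2(2), $M=M(X)$ is bounded by $-\pi$, and $\mathcal J_{\pi'}\Gamma$ expresses that $M'=M(X')$ is bounded by $-\pi'$.

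Order all sequences decreasingly. Write $s_p,\hat s_p,s'_p,\hat s'_p$ for the partial sums of $\pi,\hat\pi,\pi',\hat\pi'$.

If $\pi'_p=0$, then $(\mathrm M_p)$ for $M'$ is automatic, because the dual condition only asks that minors of $P(X')$ be polynomials.

If $\hat\pi'_p\le0$, then $(\mathrm P_p)$ for $M'$ is also automatic. Indeed, when $U$ is symplectic the last $N'-p$ entries of $\hat\pi'$ are $0$ and $\psi_{P(X')}$ has order $\ge0$. When $U$ is orthogonal these entries are $-1$ and $\psi_{P(X')}$ has order $\ge-1$.

So we need only consider $(\mathrm M_p)$ with $\pi'_p\ge1$, and $(\mathrm P_p)$ with $\hat\pi'_p\ge1$. In the second case, parity gives $\hat\pi'_p\ge\delta$, where $\delta$ is as in Lemma 3.3 for $U$.

*Step 3.* These remaining conditions hold over $\Gamma$ after the substitution $\xi\mapsto L\xi$, $\eta\mapsto L\eta$. To see this, use $L^tM'L=zM-\Omega$.

If $\pi'_p\ge1$, then $(z\phi_M-\phi_\Omega)^p$ has order at least $\min_{j\le p}(j-s_j)=-s'_p$.

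Now suppose $\hat\pi'_p\ge1$. We have $\hat\pi_j-1\le\hat\pi'_j$ for $j\le p$. This is trivial if $\hat\pi_j\le2$. The entries $\ge3$ of $\hat\pi$ come from parts $\ge2$ of $\pi$, so they reappear in $\hat\pi'$ lowered by one. As $\psi_\Omega$ has order $\ge-1$, the element $(z\psi_M-\psi_\Omega)^p$ has order at least
$$\min_{j\le p}\big(j-\hat s_j-(p-j)\big)\ \ge\ \min_{j\le p}\big(-\hat s'_j-(p-j)\big)\ \ge\ -\hat s'_p .$$

*Step 4.* Treat the families $(\mathrm M)$ and $(\mathrm P)$ separately. Let $\mathfrak j_p\subset\Gamma$ be generated by the conditions of index $\le p$ in the chosen family. We show $\mathfrak j_p^{G(U)}=0$ by induction on $p$.

The generators of index $p$ are the entries of $G(U)$-equivariant tensors on $U$ with $2p$ slots. By the first fundamental theorem, the invariants in the ideal they generate are generated by complete contractions. In such a contraction, each slot is paired either with another slot or with a column of $L$.

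If every slot is paired with $L$, the contraction vanishes by Step 3. Otherwise it factors through one of the operators $C$. Apply Lemma 3.3 over $\Gamma/\mathfrak j_{p-1}$, using the inequalities $\pi'_p\ge1$ and $\hat\pi'_p\ge\delta$ from Step 2. It shows that the contraction lies in $\mathfrak j_{p-1}$. Being invariant, it vanishes.

Since taking invariants is exact, $(\mathcal J_{\pi'}\Gamma)^{G(U)}=0$. ∎

## 4. Symmetric quotients of the affine grassmannian

### 4.1. Ideal generators

**Proposition 4.1.** *Theorem 1.1(1) holds. If all entries of $\lambda$ are even, then $\mathcal S^{\le\lambda}_{2\mu}$ is normal and irreducible.*

*Proof.* Let $Z\subset\mathcal W_{2\mu}^\tau$ be the subscheme on which $g$ is bounded by $\lambda$. Choose an even integer $c>-\lambda_n$. Then $\pi=\lambda+c$ and $b=2\mu+c$ are symplectic partitions of $N=nc$.

Let $S$ be the affine space of Hermitian polynomial matrices $z^b+v$ with $\deg v_{ij}<\min(b_i,b_j)$. Determinants on $S$ are monic of degree $N$. So, by (2.1), $g\mapsto z^cg$ identifies $Z$ with the subscheme of $S$ on which the matrix is bounded by $\pi$. By Lemma 3.2(3) we may pad $b$ and $\pi$ with zeros and regard the matrices in $S$ as having size $N$.

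We first identify the points of $Z$. The conditions $(\mathrm M_p)$ give $Z(\mathbb C)\subset\mathcal S^{\le\lambda}_{2\mu}$. Conversely, let $g\in\mathcal S^\nu_{2\mu}$ with $\nu\le\lambda$. By Lemma 3.2(4), $z^cg\oplus1$ is congruent to $P(X)$ for $X\in\mathbb O_{\nu+c}$. This orbit lies in $\overline{\mathbb O}_\pi$ by [CM, Theorem 6.2.5], so $g\in Z$.

Now take $X_0\in\mathbb O_b$, and let $\Lambda$ be the completed local ring of $\mathfrak{sp}_N$ at $X_0$. The space of Hermitian matrices over $\mathbb C[[z]]$ is the direct sum of the tangent space of $S$ and the subspace $\{\tau(y)z^b+z^by\}$. Lemma 3.2(4) and successive approximation therefore show that the universal matrix $P(X)$ is congruent under $\mathrm{GL}_N(\Lambda[[z]])$ to a point of $S(\Lambda)$ lifting $z^b$. This gives a local homomorphism $\widehat{\mathcal O}_{S,z^b}\to\Lambda$.

We claim that its tangent map is surjective. Equivalently, every Hermitian series is a constant symmetric matrix modulo the subspace $\{\tau(y)P(X_0)+P(X_0)y\}$. A series $v$ divisible by $z^N$ lies in this subspace, by taking $y=\frac12P(X_0)^{-1}v$. A leading term $v_rz^r$ with $r\ge1$ is removed by taking $y=\frac12z^{r-1}\Omega^{-1}v_r$. The claim follows.

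Hence $\Lambda$ is a power series ring over $\widehat{\mathcal O}_{S,z^b}$. Lemma 3.2(1) and Proposition 3.4 now give
$$\widehat{\mathcal O}_{\overline{\mathbb O}_\pi,X_0}\cong\widehat{\mathcal O}_{Z,z^b}[[t_1,\dots,t_m]].$$
So $Z$ is reduced at $z^b$, and it is normal there if $\overline{\mathbb O}_\pi$ is normal. Loop rotation contracts $Z$ to this point, so the same properties hold everywhere, and $Z$ is connected.

By [KP, §16.2], $\overline{\mathbb O}_\pi$ is normal unless $\pi$ has a minimal degeneration of type e. For a symplectic partition, such a degeneration requires odd parts. ∎

### 4.2. Poisson generators

Let $\mathcal F$ be the span of the coefficients of all minors, regarded as functions on Hermitian matrices. An element $y\in\mathfrak g[z]$ acts on $\mathcal F$ by differentiation along $v_y=\tau(y)g+gy$. These vector fields are usually not tangent to $\mathcal W^\tau_{2\mu}$. The next lemma gets around this for every dominant $\mu$.

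**Lemma 4.2.** *Let $\mathfrak a\subset\mathcal O(\mathcal W^\tau_{2\mu})$ be a Poisson ideal, and let $E\subset\mathcal F$ be a $\mathfrak b^-[z]$-stable subspace. If $E$ restricts into $\mathfrak a$, then so does the $\mathfrak g[z]$-module generated by $E$.*

*Proof.* Write $\mathcal O=\mathcal O(\mathcal W^\tau_{2\mu})$ and fix $y\in\mathfrak g[z]$.

*Step 1.* We find $y'\in\mathfrak b^-[z]\otimes\mathcal O$ such that $v_{y-y'}$ is tangent to $\mathcal W^\tau_{2\mu}$.

Define the *excess* of a Hermitian matrix $v$ to be $s=\max\big(\deg v_{ij}-\min(2\mu_i,2\mu_j)\big)$. Suppose $s\ge0$. There is a lower triangular $y'$, homogeneous of degree $s$ in $z$, such that $\tau(y')z^{2\mu}+z^{2\mu}y'$ is the part of $v$ of excess $s$. Since $\mu$ is dominant and $y'$ is lower triangular, $(g-z^{2\mu})y'$ has excess $<s$. So $v-v_{y'}$ has smaller excess than $v$.

Starting from $v_y$ and repeating, we reach $v_w\in\mathfrak T$ with $w=y-y'$. Then $v_wg^{-1}$ involves only negative powers of $z$. Its trace is the polynomial $\operatorname{tr}\tau(w)+\operatorname{tr}w$, so this trace vanishes. Thus $v_w$ is tangent to $\mathcal W^\tau_{2\mu}$, and $\operatorname{tr}y'$ is odd. Odd scalar matrices act trivially, so we may take $y'$ traceless.

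*Step 2.* We show that $v_w$ preserves $\mathfrak a$. The element $\chi=gwg^{-1}$ is a one-form on $\mathcal W_{2\mu}$ along the fixed locus. Since $v_wg^{-1}=\tau(w)+\chi$, we have $\chi_-g=v_w$. So the Poisson tensor sends $\chi$ to $\pm v_w$.

As $\tau$ is Poisson and fixes $v_w$, we may replace $\chi$ by its $\tau$-average. This average is an $\mathcal O$-linear combination of differentials of $\tau$-invariant functions. Hence $v_w$ is an $\mathcal O$-linear combination of Hamiltonian vector fields for the Dirac bracket.

*Step 3.* For $F\in E$, we have $y\cdot F=v_w(F)+y'\cdot F$ on $\mathcal W^\tau_{2\mu}$, and both terms lie in $\mathfrak a$. The space $E+\mathfrak g[z]E$ is again $\mathfrak b^-[z]$-stable, so we can iterate. ∎

*Proof of Theorem 1.1(2).* The ideal $\mathcal I$ is Poisson, because its zero set is a union of leaves. It contains the listed functions by part (1). Let $\mathfrak a$ be the Poisson ideal that they generate.

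Let $\mathcal F_\lambda\subset\mathcal F$ be the span of the generators in part (1). It is $\mathfrak g[z]$-stable by the proof of Lemma 3.2(1). Pieri's rule gives
$$\textstyle\bigwedge^i\mathbb C^n\otimes\bigwedge^i\mathbb C^n=\bigoplus_{l\ge0}V_l,\qquad\bigwedge^{i+k}\mathbb C^n\otimes\bigwedge^{i-k}\mathbb C^n=\bigoplus_{l\ge k}V_l,\tag{4.1}$$
where $V_l$ is irreducible with columns of lengths $i+l$ and $i-l$.

The $\Delta^{(r)}_{IJ}$ of size $i$ span a quotient of the first module. In this quotient $Q_{i,l}^{(r)}$ is the image of the highest weight vector of $V_l$, taking $\mathfrak b^-$ as the positive Borel. The $Q^{(r)}_{IJ}$ with $|I|=i+k$ involve only the $V_l$ with $l\ge k$. So $\mathcal F_\lambda$ is a sum of irreducible $\mathfrak g$-modules whose highest weight vectors appear in the list.

Let $E\subset\mathcal F_\lambda$ be the largest $\mathfrak g[z]$-submodule that restricts into $\mathfrak a$. Suppose $E\ne\mathcal F_\lambda$, and choose a maximal weight $\nu$ of $\mathcal F_\lambda/E$. Then $E+(\mathcal F_\lambda)_\nu$ is $\mathfrak b^-[z]$-stable, and it is spanned by $E$ and listed functions. Lemma 4.2 contradicts the maximality of $E$. Hence $\mathfrak a=\mathcal I$. ∎

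### 4.3. The reducedness conjecture

Conjecture 3.14 of [BPT] concerns $\mu=0$. It asserts that $\mathcal I$ is Poisson generated by the $A_i^{(r)}$ with $r>r_i$, together with the $B_i^{(r_i+1)}$ for which $r_i$ is even. Call this Poisson ideal $\mathfrak a_0$. It is contained in $\mathcal I$.

*Proof of Theorem 1.1(3).* Let $n\le3$, so that only $k\le1$ occurs in part (2). The span of the $A_i^{(r)}$ with $r>r_i$ is $\mathfrak b^-[z]$-stable. The element $zE_{n-i,n-i+1}$ sends $A_i$ to $\pm zQ_{i,1}$. By Lemma 4.2, $Q_{i,1}^{(r)}\in\mathfrak a_0$ for $r>r_i+1$.

The series $Q_{i,1}$ is odd. If $r_i$ is even, the only further coefficient needed is $Q_{i,1}^{(r_i+1)}=\pm2B_i^{(r_i+1)}$. If $r_i$ is odd, then $\hat r_i>r_i$ and nothing further is needed. So $\mathfrak a_0=\mathcal I$.

Now let $n\ge4$ and $\lambda=(2,0,\dots,0,-2)$, so that all $r_i=2$. The generators of $\mathfrak a_0$ have loop degree $\ge3$. The bracket has degree $-1$ and the degree zero part consists of constants, so $\mathfrak a_0$ lies in degrees $\ge3$.

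On the other hand, $Q_{2,2}^{(2)}$ lies in $\mathcal I$ and has degree $2$. It is a nonzero multiple of a $4\times4$ Pfaffian of the generic skew-symmetric matrix $g^{(1)}$, so it is nonzero. ∎

Away from the boundary, the relations with $k\le1$ do suffice.

**Proposition 4.3.** *Let all entries of $\lambda$ be even, and let $\mathfrak a$ be the Poisson ideal generated by the $A_i^{(r)}$ and $B_i^{(r)}$ with $r>r_i$. Then $\mathcal O(\mathcal W^\tau_{2\mu})/\mathfrak a$ is finitely generated and $\sqrt{\mathfrak a}=\mathcal I$. Moreover $\mathcal I/\mathfrak a$ is supported on $\mathcal S^{\le\lambda}_{2\mu}\setminus\mathcal S^\lambda_{2\mu}$.*

*Proof.* Clearly $\mathfrak a\subset\mathcal I$. The generators span a $\mathfrak b^-[z]$-stable space, and $G(\mathbb C[z])$ is generated by root subgroups. So Lemma 4.2 gives the following, modulo $\mathfrak a$: for every $h\in G(\mathbb C[z])$, the minors $A_i$ and $B_i$ of $\tau(h)gh$ have order $\ge-r_i$.

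Composing with signed permutations, the same bound holds for every $i\times i$ minor of $\tau(h)gh$ whose row and column sets differ in at most one index. The case $i=1$ gives finite generation.

Let $g$ be a closed point of $V(\mathfrak a)$, with elementary divisors $z^{\nu_j}$. Up to a diagonal unit, some element of $G(\mathbb C[[z]])$ brings $g$ to the normal form of Lemma 3.2(4), with the smallest exponents last. Approximate this element to high order by $h\in G(\mathbb C[z])$. Then $A_i$ or $B_i$ of $\tau(h)gh$ has valuation exactly $-r_i(\nu)$. So $\nu\le\lambda$, and $\sqrt{\mathfrak a}=\mathcal I$.

Suppose $\nu=\lambda$, and let $\Lambda$ be the local ring of $V(\mathfrak a)$ at $g$. For the universal matrix $\tau(h)gh$, each $z^{r_i}A_i$ is a unit in $\Lambda[[z]]$. We therefore have a Gauss decomposition $\tau(h)gh=\tau(l)\,d\,l$.

The entries of $l$ are quotients of minors of the above kind by the $A_i$, so they lie in $\Lambda[[z]]$. The matrix $d$ is $z^\lambda$ times a diagonal unit, so it is bounded by $\lambda$. By Lemma 3.2(1), $g$ is bounded by $\lambda$ over $\Lambda$. Theorem 1.1(1) gives $\mathcal I\Lambda=0$. ∎

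## 5. Truncated shifted twisted Yangians

### 5.1. The twisted GKLO homomorphism

Fix dominant $\mu\le\lambda$. Put $m_i=\omega_i^\vee(\lambda-\mu)$ and $r_i=r_i(2\lambda^*)=2\omega_i^\vee(\lambda)$. We recall two results.

First, $\mathbf Y={}^{\mathsf{tw}}\mathbf Y_\mu$ is nonnegatively graded and free over $\mathbb C[\hbar]$, with $\deg\hbar=1$. It contains the coefficients of the current series $z_i(u)$ and $b_i(u)$. By [BPT, Proposition 8.3] and [LWW2, Theorem B], there is a graded Poisson isomorphism
$$\mathbf Y/\hbar\mathbf Y\cong\mathcal O(\mathcal W^\tau_{2\mu^*}),\qquad z_i(u)\mapsto\frac{A_{i-1}A_{i+1}}{A_i^2}(u),\qquad b_i(u)\mapsto\frac{B_i(\pm u)}{A_i(u)}.\tag{5.1}$$
Here the bracket and the $b_i$ may be rescaled by nonzero constants, which does not affect ideals. The twist by $*$ appears because we attach the node $i$ to the trailing minor of size $i$.

Second, let $D$ be the localised algebra of difference operators in [BPT, §7.1]. It has generators $\gamma_{i,j}$ and $\beta^{\pm1}_{i,j}$ for $j\le m_i$, with $\beta_{i,j}\gamma_{i,j}=(\gamma_{i,j}+\hbar)\beta_{i,j}$. It is $\hbar$-torsion free and $\hbar$-adically separated, and $D/\hbar D$ is a commutative domain. For arbitrary $\zeta_{i,j}\in\mathbb C$, put
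$$R_i(u)=\prod_{j=1}^{\alpha_i^\vee(\lambda)}(u^2-\hbar^2\zeta_{i,j}^2),\qquad W_i(u)=\prod_{j=1}^{m_i}\big(u^2-(\gamma_{i,j}+\tfrac\hbar2)^2\big).$$
By [BPT, Theorem 7.2], there is a homomorphism $\Phi=\Phi_\mu^\lambda\colon\mathbf Y\to D$ with
$$z_i(u)\mapsto\frac{R_i(u)W_{i-1}(u)W_{i+1}(u)}{W_i(u-\frac\hbar2)W_i(u+\frac\hbar2)},\qquad b_i(u)\mapsto\sum_j\Big(\frac1{u-\gamma_{i,j}}\varkappa_{i,j}+\frac1{u+\gamma_{i,j}+\hbar}\varkappa'_{i,j}\Big).\tag{5.2}$$
Here $\varkappa_{i,j}$ and $\varkappa'_{i,j}$ are homogeneous rational functions times $\beta_{i,j}^{-1}$ and $\beta_{i,j}$ respectively.

We have scaled the roots of $R_i$ by $\hbar$, so that the classical limit is conical. The product $\varkappa_{i,j}\varkappa'_{i,j}$ then has degree $2\alpha_i^\vee(\mu)+2$. So $\Phi$ is graded if we choose $\deg\beta_{i,j}$ to give $\varkappa_{i,j}$ degree $\alpha_i^\vee(\mu)+1$.

Since the Cartan matrix is invertible, there are unique series $a_i(u)=u^{2m_i}+\cdots$ over the algebra generated by the coefficients of the $z_j(u)$ such that $a_0=a_n=1$ and
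$$z_i(u)\,a_i(u-\tfrac\hbar2)\,a_i(u+\tfrac\hbar2)=R_i(u)\,a_{i-1}(u)\,a_{i+1}(u).$$
By uniqueness, $\Phi(a_i)=W_i$ and $a_i(u)\equiv u^{r_i}A_i(u)$ modulo $\hbar$.

Moving $W_i(u-\frac\hbar2)$ to the left of $\varkappa_{i,j}$ and $\varkappa'_{i,j}$ cancels the denominators in (5.2). So $\Phi$ sends
$$a_i(u)\qquad\text{and}\qquad b_i(u)\,a_i(u-\tfrac\hbar2)\tag{5.3}$$
to polynomials. Let $\mathcal K_0\subset\ker\Phi$ be the ideal generated by the principal parts of these series. Its reduction modulo $\hbar$ contains the ideal $\mathfrak a$ of Proposition 4.3 for the pair $(2\lambda^*,2\mu^*)$.

### 5.2. Quantisations of truncations

Write $\mathcal S=\mathcal S_{2\mu^*}^{\le2\lambda^*}$, with ideal $\mathcal I$ and open stratum $\mathcal S^\circ$. Let $\mathfrak c$ be the annihilator of $\mathcal I/\mathfrak a$.

We use the graded Nakayama lemma in the following form. Suppose $\mathcal K'\subset\mathcal K$ are graded ideals with the same reduction modulo $\hbar$, and $\mathbf Y/\mathcal K$ is $\hbar$-torsion free. Then $\mathcal K=\mathcal K'+\hbar\mathcal K$, so $\mathcal K=\mathcal K'$.

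*Proof of Theorem 1.2.*

*Step 1.* The kernel $\mathfrak p$ of $\mathbf Y/\hbar\mathbf Y\to D/\hbar D$ is a prime Poisson ideal containing $\mathfrak a$. Hence it contains $\mathcal I$.

It does not contain $\prod_iA_i^{(r_i)}$, whose image is $\pm\prod_{i,j}\gamma_{i,j}^2$. So $V(\mathfrak p)$ meets $\mathcal S^\circ$. Since $\mathcal S$ is irreducible, $\mathcal S^\circ$ is a single dense leaf. Therefore $\mathfrak p=\mathcal I$.

The other leaves of $\mathcal S$ are finite in number and have smaller even dimension. By Proposition 4.3, $V(\mathfrak c)$ has codimension $\ge2$ in $\mathcal S$.

*Step 2.* Put $\mathcal A=\Phi(\mathbf Y)$ and $\mathcal B=D\cap\mathcal A[\hbar^{-1}]$. We show that $\mathcal A=\mathcal B$.

By Step 1, $(\mathcal A\cap\hbar D)/\hbar\mathcal A$ is a quotient of $\mathcal I/\mathfrak a$. So $c(\mathcal A\cap\hbar D)\subset\hbar\mathcal A$ for any lift $c\in\mathcal A$ of an element of $\mathfrak c$.

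Let $x\in\mathcal B$ with $\hbar^kx\in\mathcal A$. Applying this inclusion $k$ times gives $c^kx\in\mathcal A$. Thus the class $\bar x\in D/\hbar D$ satisfies $\bar c^{\,k}\bar x\in\mathcal O(\mathcal S)$ for every $\bar c\in\mathfrak c$. So $\bar x$ is a rational function on $\mathcal S$ that is regular outside codimension two. Since $\mathcal S$ is normal, $\bar x\in\mathcal O(\mathcal S)$.

It follows that $\mathcal B=\mathcal A+\hbar\mathcal B$ and $\mathcal B/\hbar\mathcal B=\mathcal O(\mathcal S)$. As $D$ is separated and $\mathcal O(\mathcal S)$ is nonnegatively graded, $\mathcal B$ is nonnegatively graded. Induction on the degree gives $\mathcal B=\mathcal A$, which proves (1).

*Step 3.* By (1), $\ker\Phi$ reduces to $\mathcal I$, so the lifts in (2) exist. The ideal they generate also reduces to $\mathcal I$, by Theorem 1.1(2). Nakayama's lemma gives (2).

If $n\le3$, then only $k\le1$ occurs. So $\mathfrak a=\mathcal I$, and (3) follows in the same way. ∎

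The next lemma lets us recognise $\ker\Phi$ in other representations.

**Lemma 5.1.** *Let $\mathcal K\supset\mathcal K_0$ be a graded ideal that reduces to $\mathcal I$ and has $\hbar$-torsion free quotient. Then $\mathcal K=\ker\Phi$.*

*Proof.* Choose $c\in\mathbf Y$ whose reduction lies in $\mathfrak c\setminus\mathcal I$. Then $c\ker\Phi\subset\mathcal K_0+\hbar\mathbf Y$, and hence $c\ker\Phi\subset\mathcal K_0+\hbar\ker\Phi$. So the image $\mathcal L$ of $\ker\Phi$ in $\mathbf Y/\mathcal K$ satisfies $c\mathcal L\subset\hbar\mathcal L$.

Since $\mathcal O(\mathcal S)$ is a domain, multiplication by $c$ preserves the $\hbar$-adic valuation on $\mathbf Y/\mathcal K$. So $\mathcal L$ cannot contain a nonzero element of least valuation, and $\mathcal L=0$. Thus $\ker\Phi\subset\mathcal K$, and Nakayama's lemma gives equality. ∎

## 6. Sklyanin minors and the presentation

Throughout this section $\mu=0$.

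### 6.1. Quantum Pfaffians

We realise $\mathbf Y$ as the twisted Yangian with generating matrix $S(u)$ and Sklyanin determinant $1$. It embeds, by $S(u)=T(u)T(-u)^t$, in the Yangian with quantum determinant $1$ [Mol, §§2.4, 2.9].

Let $\mathsf S_i(u)$ and $\mathsf T_i(u)$ be the matrices of Sklyanin minors and quantum minors of size $i$, both evaluated at $u+\frac{i-1}2\hbar$. By [BPT, Proposition 6.1] and (1.1), $a_i(u)$ is the leading principal entry of $c_i(u)\mathsf S_i(u)$. By the same proposition, $b_i(u)a_i(u-\frac\hbar2)$ is an entry of $(c_i\mathsf S_i)(u-\frac\hbar2)$.

Modulo $\hbar$, the matrix $S(u)$ becomes $g(u)$ with its indices reversed, up to transposition and signs. Hence $\mathsf E_{i,k}(u)$ reduces to a nonzero multiple of $u^{r_i-k}Q_{i,k}(u)$.

**Lemma 6.1.** *We have $\mathsf S_i(u)=\mathsf T_i(u)\mathsf T_i(-u)^t$, and each series $\mathsf E_{i,k}(u)$ is even.*

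*Proof.* The first formula comes from the computation that proves [Mol, Theorem 2.5.3]. Substitute $S=TT^t$ in the definition of the Sklyanin minors, and use the RTT relation to move all factors $T$ to the left of all factors $T^t$. The remaining transposed $R$-matrices are absorbed by the antisymmetriser, because the form is symmetric. What is left is the stated product of quantum minors.

For the second claim we use the fused RTT relation
$$\mathcal R(u-v)\,\mathsf T_i(u)_1\,\mathsf T_i(v)_2=\mathsf T_i(v)_2\,\mathsf T_i(u)_1\,\mathcal R(u-v)$$
on $\bigwedge^i\mathbb C^n\otimes\bigwedge^i\mathbb C^n$. The fused $R$-matrix has a well-known spectral decomposition, given by the tensor product graph formula of [Mac]. Normalised to fix $V_0$, the operator $\mathcal R(x)$ acts on the summand $V_k$ of (4.1) by
$$\prod_{j=1}^k\frac{x+j\hbar}{x-j\hbar}.$$
The flip of the two factors acts on $V_k$ by $(-1)^k$.

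Clear denominators, put $v=-u$, and apply both sides to $\sum_Ke_K\otimes e_K\in V_0$. Viewing $\mathsf S_i$ as a vector in the tensor square, we find that $\mathcal R(2u)\mathsf S_i(u)$ is the flip of $\mathsf S_i(-u)$.

The alternating sum defining $\mathsf Q_{i,k}$ is a highest weight vector in the dual of $V_k$, so it sees only that summand. Hence
$$\frac{\mathsf Q_{i,k}(u)}{\prod_{j=1}^k(2u-j\hbar)}=\frac{\mathsf Q_{i,k}(-u)}{\prod_{j=1}^k(-2u-j\hbar)}.$$
Finally, $c_i(u)$ is even by the uniqueness in (1.1). ∎

**Corollary 6.2.** *In a quotient of $\mathbf Y$ without $\hbar$-torsion, if $c_i(u)\mathsf Q_{i,k}(u)$ is a polynomial, then so is $\mathsf E_{i,k}(u)$.*

*Proof.* Put $q(u)=\prod_{j=1}^k(2u-j\hbar)$. By evenness, both $q(u)\mathsf E_{i,k}(u)$ and $q(-u)\mathsf E_{i,k}(u)$ are polynomials. The polynomials $q(u)$ and $q(-u)$ are coprime once $\hbar$ is inverted. ∎

Modulo $\hbar$ the polynomials $q(\pm u)$ are no longer coprime. This explains why the Pfaffians are extra equations in the classical limit.

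### 6.2. Defining relations

*Proof of Theorem 1.3.* We compare $\Phi$ with the restriction of an untwisted GKLO representation.

*Step 1.* Put $p_i(u)=\prod_j(u-\hbar\zeta_{i,j})$. Let $c'_i(u)=u^{\omega_i^\vee(\lambda)}+\cdots$ solve (1.1) with $p_i$ in place of $R_i$. By uniqueness, $c_i(u)=\pm c'_i(u)c'_i(-u)$.

Let $\mathbf Y^\lambda$ be the untwisted truncated Yangian with $\mu=0$ and parameters $p_i$. By [KWWY, Theorems 4.5 and 4.8], it has the following properties.

- It is a graded quotient of the Yangian without $\hbar$-torsion.
- The leading principal entry of $c'_i(u)\mathsf T_i(u)$ is a polynomial in it.
- Modulo $\hbar$ and nilpotents, it is the coordinate ring of the slice consisting of those $x\in\mathcal W_0$ whose $i\times i$ minors have order $\ge-\omega_i^\vee(\lambda)$ for all $i$.

The operators $\hbar^{-1}[T_{ab}^{(1)},-]$ give the adjoint action of $\mathfrak g$ on the entries of $\mathsf T_i(u)$. Under this action, the projector onto the highest weight line generates $\operatorname{End}(\bigwedge^i\mathbb C^n)$. So every entry of $c'_i(u)\mathsf T_i(u)$ is a polynomial in $\mathbf Y^\lambda$.

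By Lemma 6.1, the same holds for every entry of $c_i(u)\mathsf S_i(u)$. By Corollary 6.2, it holds for every $\mathsf E_{i,k}(u)$.

*Step 2.* Let $\mathcal K$ be the kernel of $\mathbf Y\to\mathbf Y^\lambda$. Let $\mathcal K'$ be the ideal generated by the principal parts of the $\mathsf E_{i,k}(u)$. Step 1 gives $\mathcal K'\subset\mathcal K$ and $\mathcal K_0\subset\mathcal K$.

By Theorem 1.1(2), the reduction of $\mathcal K'$ contains $\mathcal I$. On the other hand, the reduction of $\mathcal K$ vanishes on the image of the slice in Step 1 under $x\mapsto\tau(x)x$. This image is dense in $\mathcal S_0^{\le2\lambda^*}$ by [BPT, Theorem 3.9].

So both ideals reduce to $\mathcal I$. Nakayama's lemma gives $\mathcal K'=\mathcal K$, and Lemma 5.1 gives $\mathcal K=\ker\Phi$. This proves (1).

*Step 3.* Since $\ker\Phi=\mathcal K$, Step 1 shows that the relations in (2) hold in the truncation. Conversely, at $\hbar=1$ they imply the relations in (1), by Corollary 6.2. This proves (2).

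For (3), take $\lambda=(1,0,\dots,0,-1)$. The generators proposed in [BPT, Theorem 8.5] have degree $\ge3$, and so does every nonzero homogeneous element of the ideal they generate. However, the coefficient of $u^{-2}$ in $\mathsf E_{2,2}(u)$ lies in $\ker\Phi$ and has degree $2$. It is nonzero, because it reduces to a nonzero multiple of $Q_{2,2}^{(2)}$. ∎
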